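\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Reducible spectral curves]
{A sum rule for reducible spectral curves of Jacobi pencils
and the reversal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Each factor of the spectral polynomial of a finite Jacobi pencil
with distinct diagonal entries selects a set of sites. B. Shapiro
conjectured that, for non-zero couplings, this set is symmetric about
the middle of the chain. We prove that its barycenter is always the
middle, which gives the conjecture for sizes $n\leq 6,$ and we
disprove the conjecture for every odd $n\geq 7.$
\end{abstract}

\maketitle

MSC: 47B36, 15A22, 14H50

\section{Introduction}

This paper deals with finite tri-diagonal pencils
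\begin{equation}
\label{1}
J(w)=\left[
\begin{array}{ccccc}
a_1 & wb_1 & 0 & \cdot & 0\\
wb_1 & a_2 & wb_2 & \cdot & 0\\
0 & wb_2 & a_3 & \cdot & \cdot\\
\cdot & \cdot & \cdot & \cdot & wb_{n-1}\\
0 & 0 & \cdot & wb_{n-1} & a_n
\end{array}
\right]
\end{equation}
with complex entries. Put $t=w^2$ and $c_k=b_k^2.$ The
{\em spectral polynomial} $P_n(\lambda,t)=\det(\lambda+J(w))$ is
given by the recurrence
\begin{equation}
\label{2}
P_0=1,\quad P_1=\lambda+a_1,\quad
P_k=(\lambda+a_k)P_{k-1}-c_{k-1}tP_{k-2}.
\end{equation}
The parameters will always lie in the set
\begin{equation}
\label{3}
\mathcal U_n=\{(a,c)\in\mathbb C^{2n-1}:\;
a_i\neq a_j \;\text{for}\; i\neq j,\;\; c_1\cdots c_{n-1}\neq 0\}.
\end{equation}

If $F\in\mathbb C[\lambda,t]$ is a factor of $P_n,$ monic in
$\lambda,$ then
\begin{equation}
\label{4}
F(\lambda,0)=\prod_{i\in S}(\lambda+a_i)
\end{equation}
for a unique set $S\subset\{1,\ldots,n\}.$ For a non-empty proper
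subset $S,$ let $\mathcal R_{n,S}$ be the set of all
$(a,c)\in\mathcal U_n$ for which $P_n$ has a factor with the
property (\ref{4}). We write $d=|S|.$

These {\em strata} were introduced by B. Shapiro \cite{Sh}. He showed
that they are proper Zariski closed subsets of $\mathcal U_n,$ and
described them completely for $n\leq4.$ M. Faust \cite{F} studied
pencils with repeated diagonal entries as well. For the irreducibility
of spectral Riemann surfaces of infinite tri-diagonal matrices see
\cite{MSW,DM}. We discuss two questions raised in \cite{Sh}.
\vspace{3mm}

1. {\em For which sets $S$ is $\mathcal R_{n,S}$ non-empty?}

Call $S$ {\em symmetric} if it is invariant under the reversal
$i\mapsto n+1-i.$ Shapiro's {\em reversal conjecture} says that only
symmetric sets occur. He proved it for $d=1$ and for $n\leq 4,$ and
showed that $d$ is even whenever $n$ is even.
\vspace{3mm}

2. {\em What is the codimension of a non-empty stratum?}

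By a count of equations \cite{Sh}, each component of
$\mathcal R_{n,S}$ has codimension at most
\begin{equation}
\label{5}
\kappa(n,d)=\left\lceil \frac{d(n-d)}{2}\right\rceil ,
\end{equation}
and this number is proposed there as the expected codimension.
\vspace{3mm}

The two basic families of reducible pencils are the following.
\vspace{3mm}

Example 1. Let $a_k=n+1-2k$ and $c_k=k(n-k).$ Then $P_n$ is the
product of the factors $\lambda^2-a_k^2(1+t),$ $1\leq k\leq n/2,$
and, for odd $n,$ of the factor $\lambda$ (see \cite{Sh}). Hence
every symmetric set does occur.
\vspace{3mm}

Example 2. For an arbitrary diagonal, let
\begin{equation}
\label{6}
c_k=\rho\,(a_{k+1}-a_1)(a_k-a_n),\qquad \rho\neq0.
\end{equation}
This is the endpoint family of \cite{Sh}. It lies in the stratum with
$S=\{1,n\}.$
\vspace{3mm}

Our first result is a necessary condition, valid for all $n$ and $d.$

\begin{Theorem}
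\label{thm1}
If $\mathcal R_{n,S}\neq\emptyset,$ then
\begin{equation}
\label{7}
\sum_{i\in S}\left(i-\frac{n+1}{2}\right)=0.
\end{equation}
In particular, the reversal conjecture holds if
$\min(d,n-d)\leq2,$ and it holds for all $S$ if $n\leq6.$
\end{Theorem}

Sets with the property (\ref{7}) will be called {\em balanced}.
The proof follows the scheme of Sch\"afke \cite{MSW}, as developed by
Djakov and Mityagin \cite{DM}: a symmetric function of the eigenvalues
on one component is single-valued, and a bound on its growth forces
its high Taylor coefficients to vanish. There the function is the
sum of the eigenvalues; here it is a product of minors.

Balanced sets which are not symmetric first appear for $n=7.$ They do
occur, even for real symmetric matrices.

\begin{Theorem}
\label{thm2}
Let $n=7$ and
\begin{equation}
\label{8}
\begin{aligned}
a&=\left(\tfrac47,\;0,\;1,\;\tfrac23,\;\tfrac15,\;
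\tfrac8{17},\;\tfrac12\right),\\
c&=\left(\tfrac{12}7,\;3,\;\tfrac13,\;\tfrac{16}{15},\;
\tfrac{36}{85},\;\tfrac1{17}\right).
\end{aligned}
\end{equation}
Then $P_7$ is divisible by
$$
\lambda(\lambda+1)\left(\lambda+\tfrac12\right)-(5\lambda+3)\,t .
$$
This factor has $S=\{2,3,7\},$ so the reversal conjecture is false.
\end{Theorem}

See also Section 6.1, Proposition \ref{prop9}, where Question 1 is
answered completely for $n\leq7.$

\begin{Theorem}
\label{thm3}
Let $n=2m+1\geq7$ and $S=\{m-1,\,m,\,m+4\}.$ Then
$\mathcal R_{n,S}$ is non-empty, and it has a component of codimension
$\kappa(n,3).$ Thus the reversal conjecture fails for every odd
$n\geq7.$
\end{Theorem}

As to Question 2, the bound (\ref{5}) is not always attained.

\begin{Theorem}
\label{thm4}
If $n\geq4$ and $S$ is symmetric, then $\dim\mathcal R_{n,S}\geq5.$
For instance, for $n=13$ and $d=6$ such a stratum has codimension at
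most $20,$ while $\kappa(13,6)=21.$
\end{Theorem}

The choice of this pair $(n,d)$ is explained in Section 6.2.

\section{A sum rule for the factors of $P_n$}

1. Let $\ell_1,\ldots,\ell_n$ and $\tau_1,\ldots,\tau_{n-1}$ be
elements of a commutative ring. Denote by $[i,j]$ the tri-diagonal
determinant with diagonal $\ell_i,\ldots,\ell_j$ in which the products
of opposite off-diagonal entries are $\tau_i,\ldots,\tau_{j-1}.$ We
set $[i,i-1]=1$ and $[i,i-2]=0.$ The next formula is a case of Euler's
identity for continuants.

\begin{Lemma}
\label{lem5}
For $1\leq i\leq n,$
\begin{equation}
\label{21}
[1,n-1]\,[i+1,n]-[1,n]\,[i+1,n-1]
=\tau_i\cdots\tau_{n-1}\,[1,i-1].
\end{equation}
\end{Lemma}

\begin{proof}
Both sequences $X_k=[k,n-1]$ and $Y_k=[k,n]$ satisfy
$$
Z_k=\ell_kZ_{k+1}-\tau_kZ_{k+2},\qquad 1\leq k\leq n-1.
$$
Hence $W_k=X_kY_{k+1}-X_{k+1}Y_k$ satisfies $W_k=\tau_kW_{k+1}.$ Since
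$W_n=1,$ we get $W_i=\tau_i\cdots\tau_{n-1},$ which for $i=1$ is
(\ref{21}). For $i\geq2,$ iteration of the recurrence gives
$$
Z_1=[1,i-1]\,Z_i-\tau_{i-1}[1,i-2]\,Z_{i+1}.
$$
Therefore $X_1Y_{i+1}-Y_1X_{i+1}=[1,i-1]\,W_i,$ as required.
\end{proof}

2. Now fix $(a,c)\in\mathcal U_n,$ and take $\ell_k=\lambda+a_k,$
$\tau_k=c_kt.$ Then $[1,k]=P_k.$ The roots of $P_n(\cdot,0)$ are
simple, so for small $|t|$ the roots of $P_n(\cdot,t)$ are analytic
functions
$$
\lambda_i(t),\qquad \lambda_i(0)=-a_i,\quad 1\leq i\leq n.
$$

\begin{Lemma}
\label{lem6}
The function $P_{n-1}(\lambda_i(t),t)$ vanishes at $t=0$ to order
exactly $n-i.$
\end{Lemma}

\begin{proof}
For $\lambda=\lambda_i(t)$ the identity (\ref{21}) becomes
$$
P_{n-1}\cdot[i+1,n]=c_i\cdots c_{n-1}\,t^{n-i}\,[1,i-1].
$$
At $t=0$ the two brackets are equal to $\prod_{k>i}(a_k-a_i)$ and
$\prod_{k<i}(a_k-a_i).$ By (\ref{3}), these numbers and the $c_k$ are
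non-zero.
\end{proof}

3. {\em Proof of Theorem \ref{thm1}.}
Let $F$ be a factor of $P_n$ with the property (\ref{4}). For small
$|t|$ its roots are $\lambda_i(t),$ $i\in S.$ Consider
\begin{equation}
\label{22}
N(t)=\prod_{i\in S}P_{n-1}(\lambda_i(t),t).
\end{equation}
This expression is symmetric in the roots of the monic polynomial
$F(\cdot,t),$ so it is a polynomial in $t.$ By Lemma \ref{lem6}, its
first non-zero Taylor coefficient has index $\sum_{i\in S}(n-i).$

On the other hand, for every $t$ the roots of $F(\cdot,t)$ are
eigenvalues of $-J(w),$ so they are $O(|t|^{1/2})$ as $t\to\infty.$
At these roots $P_{n-1}$ is a determinant of order $n-1$ with entries
$O(|t|^{1/2}).$ Hence $\deg N\leq d(n-1)/2,$ and we obtain
\begin{equation}
\label{23}
\sum_{i\in S}(n-i)\leq \frac{d(n-1)}{2}.
\end{equation}
Reversing the order of the rows and columns in (\ref{1}) does not
change $P_n,$ and replaces $i$ with $n+1-i.$ Thus also
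\begin{equation}
\label{24}
\sum_{i\in S}(i-1)\leq \frac{d(n-1)}{2}.
\end{equation}
The left sides of (\ref{23}) and (\ref{24}) add up to $d(n-1).$
So both are equalities, which proves (\ref{7}).

A balanced set with one or two elements is symmetric, and both
properties pass to complements. If $n\leq6,$ the only case with
$\min(d,n-d)>2$ is $n=6,$ $d=3.$ There (\ref{7}) would give
$\sum_{i\in S}i=21/2,$ which is impossible. \qed

\section{A real pencil of size seven}

{\em Proof of Theorem \ref{thm2}.}
Put $x=\lambda,$ $y=\lambda+1$ and $u=2x+3y=5\lambda+3.$ Multiply the
rows of $\lambda+J(w)$ by $7,1,1,3,5,17,2.$ In the notation of
Section 2.1 the result has
$$
(\ell_k)=(3x+4y,\;\; x,\;\; y,\;\; x+2y,\;\; 4x+y,\;\; 9x+8y,\;\; x+y),
$$
$$
(\tau_k)=(12t,\;3t,\;t,\;16t,\;36t,\;2t).
$$
Substitute
\begin{equation}
\label{31}
t=\frac{xy(x+y)}{2u}.
\end{equation}
The recurrence $[1,k]=\ell_k[1,k-1]-\tau_{k-1}[1,k-2]$ gives in turn
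\begin{align*}
[1,2]&=\frac{x}{u}\,\bigl((3x+4y)u-6y(x+y)\bigr)
=\frac{x\,(6x^2+11xy+6y^2)}{u},\\
[1,3]&=\frac{xy}{2u}\,\bigl(2(6x^2+11xy+6y^2)-3(x+y)(3x+4y)\bigr)\\
&=\frac{x^2y\,(3x+y)}{2u},\\
[1,4]&=\frac{x^2y}{2u^2}\,
\bigl((x+2y)(3x+y)u-(x+y)(6x^2+11xy+6y^2)\bigr)\\
&=\frac{x^3y^2(3x+4y)}{u^2},\\
[1,5]&=\frac{x^3y^2}{u^2}\,\bigl((4x+y)(3x+4y)-4(x+y)(3x+y)\bigr)
=\frac{3x^4y^3}{u^2},\\
[1,6]&=\frac{3x^4y^3}{u^3}\,\bigl((9x+8y)u-6(x+y)(3x+4y)\bigr)
=\frac{3x^5y^4}{u^3},\\
[1,7]&=(x+y)\,\frac{3x^5y^4}{u^3}
-\frac{xy(x+y)}{u}\cdot\frac{3x^4y^3}{u^2}=0.
\end{align*}
So $P_7$ vanishes identically under the substitution (\ref{31}).
The polynomials $xy(x+y)$ and $u$ have no common root. By the Gauss
lemma, $P_7$ is divisible in $\mathbb C[\lambda,t]$ by
$xy(x+y)-2ut,$ which is twice the polynomial in the statement.

At $t=0$ this factor has the roots $-a_2,-a_3,-a_7.$ The reversal maps
$\{2,3,7\}$ onto $\{1,5,6\},$ so this set is not symmetric. \qed

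\section{Cubic factors for all odd $n\geq 7$}

We keep one cubic curve fixed and lengthen the chain by attaching a
weakly coupled site at each end. To repeat this step we must control
the new diagonal entries, because at every step they appear near the
same point.
\vspace{3mm}

1. Set
\begin{equation}
\label{41}
T=\lambda(\lambda+1)(\lambda+3),\qquad
f=\frac{\lambda^2(\lambda+3)}{(\lambda+1)^3}
=1-\frac{3\lambda+1}{(\lambda+1)^3},
\end{equation}
and let $p=-1/3,$ $\xi=\lambda-p.$ Then
\begin{equation}
\label{42}
\frac{f'}{f}=\frac6T,\quad f(p)=1,\quad f'(p)=-\frac{81}{8},\quad
T(p)=-\frac{16}{27},\quad T'(p)=\frac23 .
\end{equation}

Let $\mathcal P_k$ be the space of polynomials in $\lambda$ of degree
at most $k.$ By a {\em chain} we mean a vector
$\ell=(\ell_1,\ldots,\ell_n)\in\mathcal P_1^n.$ In this section the
determinants $[i,j]$ are formed with $\tau_k=T$ for all $k.$ By
induction, such a determinant of order $2r$ has degree $3r$ and
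leading coefficient $(-1)^r,$ and one of order $2r+1$ lies in
$\mathcal P_{3r+1}.$

For a chain of length $n=2m+1$ we write
$$
K=[1,n],\quad A=[1,n-1],\quad B=[2,n],\quad D=[2,n-1].
$$
Lemma \ref{lem5} with $i=1$ gives
\begin{equation}
\label{43}
AB-KD=T^{2m}.
\end{equation}

If $\ell_k=s_k(\lambda+a_k)$ with all $s_k\neq0,$ we associate with
the chain the pencil with diagonal $(a_k)$ and $c_k=1/(s_ks_{k+1}).$
Then
\begin{equation}
\label{44}
K(\lambda)=s_1\cdots s_n\,P_n(\lambda,T(\lambda)).
\end{equation}
So $K=0$ if and only if $T(\lambda)-t$ divides $P_n.$

For a rational function $h$ which is regular at $p$ and is
$O(\lambda)$ at infinity, put
$\Gamma(h)=\lim_{\lambda\to\infty}h(\lambda)/\lambda.$ We say that $h$
is {\em admissible} if
\begin{equation}
\label{45}
h(p)\neq0,\qquad h'(p)-\Gamma(h)\neq\pm\,h(p)f'(p).
\end{equation}

A chain of length $n=2m+1$ is called {\em good} if

(i) $K=0,$ $A=(-T)^mf$ and $B=(-T)^m/f;$

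(ii) each $\ell_k$ has degree one, and the roots of
$\ell_1,\ldots,\ell_n$ differ from each other and from $p;$

(iii) the differential of the map
$K:\mathcal P_1^n\to\mathcal P_{3m+1}$ at this chain is surjective;

(iv) the function $h=TD/(-T)^m$ is admissible.
\vspace{3mm}

2. The induction starts with $n=7.$

\begin{Lemma}
\label{lem7}
The chain
\begin{equation}
\label{46}
\left(2\lambda+1,\;\;\lambda,\;\;-\frac{\lambda+3}{2},\;\;1-\lambda,\;\;
-\frac{14\lambda+12}{9},\;\;9\lambda-27,\;\;\frac{\lambda+1}{18}\right)
\end{equation}
is good.
\end{Lemma}

\begin{proof}
The roots are $-1/2,\,0,\,-3,\,1,\,-6/7,\,3,\,-1,$ so (ii) holds.
With $y=\lambda+3,$ the recurrence gives
\begin{equation}
\label{47}
\begin{aligned}
{}[1,1]&=2\lambda+1, & [1,2]&=-\lambda(\lambda^2+2\lambda+2),\\
[1,3]&=-\tfrac12\lambda^2y\,(3\lambda+4),\quad &
[1,4]&=\tfrac12\lambda^3y^2(2\lambda+3),\\
[1,5]&=-\tfrac1{18}\lambda^4y^3, & [1,6]&=-\lambda^5y^4,
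\end{aligned}
\end{equation}
and $[1,7]=0.$ Thus $K=0$ and $A=(-T)^3f.$ The formula for $B$ follows
from (\ref{43}), which proves (i).

The differential of $K$ maps $(\delta_1,\ldots,\delta_7)\in
\mathcal P_1^7$ to $\sum\delta_kG_k,$ where, by (\ref{21}),
$$
G_k=[1,k-1]\,[k+1,7]=T^{7-k}\,[1,k-1]^2/A.
$$
By (\ref{47}), $G_k$ vanishes to order exactly $|k-2|$ at $\lambda=0$
and to order exactly $|k-3|$ at $\lambda=-3.$ Suppose that
$\sum\delta_kG_k=0.$ Then $\delta_2(0)=0.$ If, moreover,
$\delta_1=\cdots=\delta_{k-1}=0$ for some $k\geq3,$ then a comparison
of orders gives $\delta_k(0)=\delta_k(-3)=0,$ that is, $\delta_k=0.$
So an element of the kernel is determined by $\delta_1$ and
$\delta_2'(0),$ and the kernel has dimension at most $3.$ The rank is
therefore at least $14-3=\dim\mathcal P_{10},$ which proves (iii).

Finally,
$$
[2,2]=\lambda,\qquad [2,3]=-\tfrac12\lambda y\,(2\lambda+3),\qquad
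[2,4]=-\tfrac12\lambda y^2,
$$
$$
[2,5]=\lambda y^2\left(\lambda^3+\tfrac52\lambda^2
+\tfrac{41}{18}\lambda+\tfrac23\right),
$$
$$
D=[2,6]=\lambda y^2\,(9\lambda^4-4\lambda^3-45\lambda^2-54\lambda-18).
$$
Hence
$$
h=-\frac{9\lambda^4-4\lambda^3-45\lambda^2-54\lambda-18}
{\lambda(\lambda+1)^2},
$$
and $h(p)=-32,$ $h'(p)=-180,$ $\Gamma(h)=-9.$ Thus
$h'(p)-\Gamma(h)=-171,$ while $h(p)f'(p)=324.$ This proves (iv).
\end{proof}

3. The next statement is the induction step.

\begin{Proposition}
\label{prop8}
Let $\ell$ be a good chain of length $n=2m+1.$ Then there are good
chains of length $n+2$ whose $n$ inner entries are arbitrarily close
to those of $\ell,$ and whose two end entries have roots arbitrarily
close to $p.$
\end{Proposition}

\begin{proof}
Below $A,B,D$ and $h$ refer to the given chain $\ell.$ The polynomial
$A-B$ has degree at most $3m-1,$ and it vanishes at $p$ by (i).
Therefore
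\begin{equation}
\label{48}
T(A-B)=-\xi H_0\quad\text{with}\quad H_0\in\mathcal P_{3m+1}.
\end{equation}
By (iii), there is an analytic map $\sigma$ from a neighborhood of $0$
in $\mathcal P_{3m+1}$ to $\mathcal P_1^n$ such that $\sigma(0)=\ell$
and $K(\sigma(Q))=Q.$

Take $Y\in\mathcal P_{3m+1},$ numbers $\alpha,\beta,\gamma,$ and a
small $\varepsilon\neq0.$ Put $H=H_0+\varepsilon Y,$ and consider the
chain
\begin{equation}
\label{49}
\ell^+=(\ell_0,\;\sigma(\varepsilon H),\;\ell_{n+1}),\qquad
\ell_0=\frac{\xi}{\varepsilon}+\alpha,\quad
\ell_{n+1}=-\frac{\xi}{\varepsilon}+\beta+\gamma\xi.
\end{equation}
Its determinants will be marked with $+,$ and those of
$\sigma(\varepsilon H)$ with the subscript $\varepsilon.$ Expansion
along the first and last rows gives
\begin{equation}
\label{410}
K^+=\varepsilon\ell_0\ell_{n+1}H
-T(\ell_0A_\varepsilon+\ell_{n+1}B_\varepsilon)+T^2D_\varepsilon,
\end{equation}
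\begin{equation}
\label{411}
A^+=\varepsilon\ell_0H-TB_\varepsilon,\qquad
B^+=\varepsilon\ell_{n+1}H-TA_\varepsilon,\qquad
D^+=\varepsilon H.
\end{equation}

First we solve the equation $K^+=0.$ Write
$A_\varepsilon-B_\varepsilon=A-B+\varepsilon E,$ where
$E=E(\varepsilon,H)$ is analytic also at $\varepsilon=0.$ By (\ref{48}),
the terms of order $1/\varepsilon$ in (\ref{410}) cancel, and
\begin{align*}
K^+=&-\xi^2Y+\xi H(\beta-\alpha+\gamma\xi)
+\varepsilon\alpha(\beta+\gamma\xi)H\\
&-T\bigl(\alpha A_\varepsilon+(\beta+\gamma\xi)B_\varepsilon\bigr)
-T\xi E+T^2D_\varepsilon .
\end{align*}
So $K^+$ extends analytically to $\varepsilon=0$ as a function with
values in $\mathcal P_{3m+4}.$ At $\varepsilon=0$ it is an affine
function of $(Y,\alpha,\beta,\gamma).$ By (\ref{48}), its linear part
is
\begin{equation}
\label{412}
(Y,\alpha,\beta,\gamma)\mapsto
-\xi^2Y-T\bigl(\alpha B+(\beta+\gamma\xi)A\bigr).
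\end{equation}

The map (\ref{412}) acts between spaces of the same dimension $3m+5,$
and it is injective. Indeed, suppose that its value is zero. The
coefficient of $\lambda^{3m+4}$ gives $\gamma=0.$ Then
$\alpha/f+\beta f$ vanishes at $p$ together with its derivative, so
$\alpha+\beta=0$ and $(\beta-\alpha)f'(p)=0.$ Hence $\alpha=\beta=0,$
and $Y=0.$

Thus for $\varepsilon=0$ the equation $K^+=0$ has exactly one
solution, say $(Y_0,\alpha_0,\beta_0,\gamma_0).$ By the implicit
function theorem it extends to a solution analytic in $\varepsilon.$
From now on $\ell^+$ is the corresponding chain. We check that it is
good for all small $\varepsilon\neq0.$
\vspace{2mm}

{\em Property} (iii). The derivative of $K^+$ with respect to
$(Y,\alpha,\beta,\gamma)$ remains invertible for small $\varepsilon.$
For $\varepsilon\neq0$ it factors through the differential in (iii),
so the latter is surjective.
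\vspace{2mm}

{\em Property} (i). By (\ref{411}) and (\ref{48}), as
$\varepsilon\to0,$
$$
A^+\to\xi H_0-TB=-TA,\qquad B^+\to-\xi H_0-TA=-TB.
$$
By (\ref{43}), $A^+B^+=T^{2m+2},$ and both factors have leading
coefficient $(-1)^{m+1}.$ There are only finitely many such divisors
of $T^{2m+2}.$ Consequently, for small $\varepsilon,$
\begin{equation}
\label{413}
A^+=-TA,\qquad B^+=-TB,
\end{equation}
which is (i).
\vspace{2mm}

{\em Property} (ii). From (\ref{411}) and (\ref{413}) we get
$$
TB_\varepsilon=TA+\varepsilon\ell_0H,\qquad
TA_\varepsilon=TB+\varepsilon\ell_{n+1}H.
$$
In view of (\ref{410}), the equation $K^+=0$ now takes the form
$$
T^2D_\varepsilon=T(\ell_0B+\ell_{n+1}A)+\varepsilon\ell_0\ell_{n+1}H.
$$
Again the terms of order $1/\varepsilon$ cancel by (\ref{48}). In the
limit we obtain
$$
T^2D=-\xi^2Y_0+T\bigl(\alpha_0A+(\beta_0+\gamma_0\xi)B\bigr),
$$
that is,
\begin{equation}
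\label{414}
h=\alpha_0f+\frac{\beta_0+\gamma_0\xi}{f}
+\frac{\xi^2Y_0}{(-T)^{m+1}} .
\end{equation}
The last term is bounded at infinity and is $O(\xi^2)$ at $p.$ Hence
$$
\Gamma(h)=\gamma_0,\qquad h(p)=\alpha_0+\beta_0,\qquad
h'(p)-\Gamma(h)=(\alpha_0-\beta_0)f'(p).
$$
So the admissibility of $h$ means exactly that $\alpha_0,$ $\beta_0$
and $\alpha_0+\beta_0$ are non-zero. The polynomials $\ell_0$ and
$\ell_{n+1}$ have degree one, and their roots are
$$
p-\varepsilon\alpha_0+O(\varepsilon^2),\qquad
p+\varepsilon\beta_0+O(\varepsilon^2).
$$
These roots differ from each other and from $p,$ and they tend to $p.$
The inner entries of $\ell^+$ tend to those of $\ell,$ whose roots
differ from each other and from $p.$ This proves (ii).
\vspace{2mm}

{\em Property} (iv). By (\ref{411}), the function attached to
$\ell^+$ is
$$
h^+=\varepsilon\,TH/(-T)^{m+1}.
$$
The conditions (\ref{45}) do not change when $h$ is multiplied by a
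non-zero constant, and for $h=TH/(-T)^{m+1}$ they are open conditions
on $H\in\mathcal P_{3m+1}.$ So it is enough to check them for
$$
h_*=\frac{TH_0}{(-T)^{m+1}}=\frac{T}{\xi}\left(f-\frac1f\right).
$$
By (\ref{41}), $h_*$ is bounded at infinity, so $\Gamma(h_*)=0.$ By
(\ref{42}), $(f-1/f)'=6(f+1/f)/T,$ and therefore
$$
f-\frac1f=\frac{12}{T(p)}\,\xi-\frac{6T'(p)}{T(p)^2}\,\xi^2+O(\xi^3).
$$
It follows that
$$
h_*(p)=12,\qquad h_*'(p)=\frac{6T'(p)}{T(p)}=\frac{4}{T(p)},\qquad
h_*(p)f'(p)=\frac{72}{T(p)}.
$$
Thus $h_*$ is admissible, and the proposition is proved.
\end{proof}

4. {\em Proof of Theorem \ref{thm3}.}
By (i), (ii) and (\ref{44}), a good chain defines a point
$(a^0,c^0)\in\mathcal U_n$ at which $P_n$ has the factor
$F^0=T(\lambda)-t.$ In particular, each of the numbers $0,-3,-1$ is
the root of exactly one entry of the chain, and $S$ consists of the
positions of these three entries.

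For the chain (\ref{46}) the positions are $2,3,7.$ When
Proposition \ref{prop8} is applied with a small enough perturbation,
only the perturbations of these three entries have roots near
$0,-3,-1.$ So each position increases by one. After $m-3$ steps we get
a point of $\mathcal R_{n,S}$ with $n=2m+1$ and $S=\{m-1,m,m+4\}.$ This
set has three elements and does not contain the middle site $m+1,$ so
it is not symmetric.

It remains to find the dimension of $\mathcal R_{n,S}$ at this point.
Give $\lambda$ the weight $1$ and $t$ the weight $2.$ Then $P_n$ has
weight at most $n.$ Since its roots are $O(|t|^{1/2}),$ each monic
cubic factor has the form
$$
F=\lambda^3+q_1\lambda^2+q_2\lambda+q_3+(q_4\lambda+q_5)\,t .
$$
The remainder of the division of $P_n$ by such a polynomial, with
respect to $\lambda,$ lies in the space
$$
V=\operatorname{span}\{\lambda^jt^k:\;0\leq j\leq2,\;\; j+2k\leq n\},
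\qquad \dim V=3m+2.
$$
The substitution $t=T(\lambda)$ maps these monomials to polynomials of
degrees $0,1,\ldots,3m+1,$ so it identifies $V$ with
$\mathcal P_{3m+1}.$ For $F=F^0$ it maps the remainder to
$P_n(\lambda,T(\lambda)).$

By (iii) and (\ref{44}), where $K=0,$ the remainder is therefore a
submersion as a function of $(a,c,F)$ at $(a^0,c^0,F^0).$ Near this
point its zero set is a manifold of dimension
$$
(2n-1)+5-(3m+2)=m+4.
$$
On $\mathcal R_{n,S}$ the factor
$F=\prod_{i\in S}(\lambda-\lambda_i(t))$ is determined by $(a,c),$ and
its coefficients depend analytically on $(a,c).$ So $\mathcal R_{n,S}$
has dimension $m+4$ at $(a^0,c^0).$ Its codimension there is
$3m-3=\kappa(n,3).$ \qed

\section{Pencils with linear and quadratic factors only}

1. We use the peeling identity of Shapiro \cite{Sh}. It states that if
$n\geq3$ and the $c_k$ are given by (\ref{6}), then
\begin{equation}
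\label{51}
P_n=\bigl((\lambda+a_1)(\lambda+a_n)+\rho\,(a_1-a_n)^2t\bigr)\,
\widetilde P_{n-2},
\end{equation}
where $\widetilde P_{n-2}$ is the spectral polynomial with diagonal
$a_2,\ldots,a_{n-1}$ and
\begin{equation}
\label{52}
\widetilde c_k=\rho\,(a_{k+1}-a_1)(a_{k+2}-a_n),\qquad 1\leq k\leq n-3.
\end{equation}
In \cite{Sh} this identity is iterated for an arithmetic progression
$(a_k),$ which gives Example 1. It can be iterated for geometric
progressions and their M\"obius images too. (For related $q$-analogues
of Sylvester's determinant see \cite{A}.)
\vspace{3mm}

2. {\em Proof of Theorem \ref{thm4}.}
Let $M(z)=(\mu_1z+\mu_2)/(\mu_3z+\mu_4)$ be a M\"obius map, and let
$q\neq0$ be such that the numbers
$$
a_k=M(q^k),\qquad 1\leq k\leq n,
$$
are finite and distinct. Define $c_k$ by (\ref{6}); then
$(a,c)\in\mathcal U_n.$ With $e_k=\mu_3q^k+\mu_4$ we have
$$
a_j-a_k=(\mu_1\mu_4-\mu_2\mu_3)\,\frac{q^j-q^k}{e_je_k},
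$$
and consequently
$$
\frac{(a_{k+1}-a_1)(a_{k+2}-a_n)}{(a_{k+2}-a_2)(a_{k+1}-a_{n-1})}
=\frac{e_2e_{n-1}}{e_1e_n},\qquad 1\leq k\leq n-3.
$$
The right side does not depend on $k.$ So the couplings (\ref{52})
again have the form (\ref{6}) for the diagonal $a_2,\ldots,a_{n-1},$
and this diagonal is again a M\"obius image of a geometric
progression.

By induction, $P_n$ is a product of factors with the sets
$\{i,n+1-i\},$ $1\leq i\leq(n+1)/2.$ Hence
$(a,c)\in\mathcal R_{n,S}$ for every symmetric $S.$

The parameters $(M,q,\rho)$ run through a variety of dimension $5,$
and the map $(M,q,\rho)\mapsto(a,c)$ has finite fibers. Indeed, the
cross-ratio of $a_1,\ldots,a_4$ is a non-constant rational function of
$q;$ when $q$ is known, $a_1,a_2,a_3$ determine $M,$ and $c_1$
determines $\rho.$ Thus $\dim\mathcal R_{n,S}\geq5.$ For $n=13$ we
have $\dim\mathcal U_n=25,$ which gives the last assertion. \qed

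\section{Concluding comments and questions}

1. For small sizes the sum rule is the only restriction.

\begin{Proposition}
\label{prop9}
Suppose that $n\leq7$ or $\min(d,n-d)\leq2.$ Then
$\mathcal R_{n,S}\neq\emptyset$ if and only if $S$ is balanced.
\end{Proposition}

\begin{proof}
Necessity is Theorem \ref{thm1}, and symmetric sets are covered by
Example 1. Under our assumptions, a balanced set which is not
symmetric has $n=7$ and, after passing to the complement if necessary,
$d=3.$ The triples with sum $12$ are
$$
\{1,4,7\},\quad\{2,4,6\},\quad\{3,4,5\},\quad\{2,3,7\},\quad\{1,5,6\}.
$$
The first three are symmetric. The last two are realized by the pencil
(\ref{8}) and by its reversal.
\end{proof}

2. The strata are preserved by affine changes of $\lambda$ and by
rescaling of $t.$ If all $a_k\neq0,$ they are also preserved by the
substitution $(\lambda,t)\mapsto(1/\lambda,\,t/\lambda^2),$ which
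replaces $a_k$ with $1/a_k$ and $c_k$ with $c_k/(a_ka_{k+1}).$ So for
$n\geq3$ each non-empty stratum has dimension at least $4,$ and the
value (\ref{5}) can be expected only if $\kappa(n,d)\leq2n-5.$ The pair
$n=13,$ $d=6$ satisfies this inequality. Thus the excess of dimension
in Theorem \ref{thm4} is not accounted for by these symmetries.
\vspace{3mm}

3. We do not know which balanced sets occur in general. Does every
balanced triple occur? Theorem \ref{thm3} gives only one
non-symmetric triple, together with its reversal, for each odd
$n\geq7.$

All our counterexamples to the reversal conjecture have odd size. For
even $n,$ Theorem \ref{thm1} shows that a counterexample must have
$\min(d,n-d)\geq4.$ The first case left open here is $n=8,$
$S=\{2,3,5,8\}.$
\vspace{3mm}

4. The pencil (\ref{8}) has real $a_k$ and positive $c_k.$ In the
construction (\ref{49}) the two new end entries have slopes of
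opposite signs, so it does not preserve positivity. Does the reversal
conjecture fail for real symmetric pencils of arbitrarily large size?

\begin{thebibliography}{9}

\bibitem{A} R. Askey, Evaluation of Sylvester type determinants using
orthogonal polynomials, in: Advances in Analysis, World Scientific,
2005, 1--16.

\bibitem{DM} P. Djakov and B. Mityagin, Trace formula and spectral
Riemann surfaces for a class of tri-diagonal matrices,
J. Approx. Theory {\bf 139} (2006), 293--326.

\bibitem{F} M. Faust, Reducibility and diagonal equality strata for
finite Jacobi pencils, arXiv:2609.28490 (2026).

\bibitem{MSW} J. Meixner, F. W. Sch\"afke and G. Wolf, Mathieu
Functions and Spheroidal Functions and Their Mathematical Foundations,
Lecture Notes in Math. {\bf 837}, Springer, 1980.

\bibitem{Sh} B. Shapiro, Reducibility of spectral curves of finite
Jacobi pencils, arXiv:2605.14817 (2026).

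\end{thebibliography}

\end{document}
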